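\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{R}\mathrm{P}}
\newcommand{\CP}{\mathbf{C}\mathrm{P}}
\newcommand{\HP}{\mathbf{H}\mathrm{P}}
\newcommand{\OP}{\mathbf{O}\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\title[Ricci-Positive Connected Sums of Projective Spaces]{A Short Construction of Ricci-Positive Metrics on Connected Sums of Projective Spaces}
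\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Gromov's Betti number theorem, a connected sum of many projective planes cannot have nonnegative sectional curvature. Perelman and Burdick showed that connected sums of complex, quaternionic, and octonionic projective spaces nevertheless carry metrics of positive Ricci curvature. We give a short, self-contained proof. Perelman's ambient space is replaced by a flattened convex hypersurface with conical points, his neck by a one-line formula in the spirit of Colding and Naber, and Burdick's cores by conformal multiples of the Fubini--Study metric.

\noindent MSC classes: 53C20, 53C21.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and Main Results}

Sha and Yang \cite{SY} showed that Gromov's bound on Betti numbers \cite{Gr} fails when sectional curvature is replaced by Ricci curvature. Perelman \cite{Per} added the manifolds $\#_k\CP^2$ to their examples, and Burdick extended this to the following theorem, which we reprove here.

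\begin{customthm}{A}[{\cite[Theorem A]{Bu1}}]\label{main}
For all $k,m\ge1$, each of $\#_k\CP^m$, $\#_k\HP^m$, and $\#_k\OP^2$ carries a metric of positive Ricci curvature. The same holds for every connected sum of such projective spaces of one real dimension, with any orientations.
\end{customthm}

We keep Perelman's plan, which is to build the manifold from pieces and join them with his gluing lemma. A proof of the lemma is included in Section \ref{gluing}.

\begin{lemma}[{\cite[Section 4]{Per}}]\label{glue}
Let $M_1$ and $M_2$ be compact Ricci-positive manifolds, and identify a boundary component of $M_1$ isometrically with one of $M_2$. If $\II_1+\II_2>0$ along this component, then the union has a smooth Ricci-positive metric, equal to the given metrics outside any prescribed neighborhood of the seam.
\end{lemma}

Say that a boundary component has \emph{type $(\gamma,\kappa)$} if, after the metric of the manifold is multiplied by a suitable constant, the induced metric is $\gamma$ and all principal curvatures exceed $\kappa$. By Lemma \ref{glue}, a boundary of type $(\gamma,\kappa)$ can be glued to one of type $(\gamma,-\kappa)$ once one of the two pieces is rescaled. Call a metric on $S^{n-1}$ \emph{roundable} if a smooth path of Ricci-positive metrics joins it to the standard metric $ds_{n-1}^2$.

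The central piece, Burdick's \emph{docking station}, is the sphere $S^n_k$ with $k$ holes.

\begin{prop}\label{docking}
Let $n\ge3$ and $\nu>0$, and let $\sigma_1,\dots,\sigma_k$ be roundable metrics on $S^{n-1}$. Then $S^n_k$ has a Ricci-positive metric whose $i$-th boundary component has type $(\sigma_i,-\nu)$.
\end{prop}

The remaining pieces fill the holes. A \emph{core} for a closed manifold $M^n$ is a Ricci-positive metric on $M\setminus D^n$ whose boundary is convex and has roundable induced metric. Burdick asks for a round boundary, and later showed that this makes no difference \cite[Theorem C]{Bu2}. Theorem \ref{main} follows from the next two statements, which correspond to Theorems B and C of \cite{Bu1}.

\begin{customthm}{B}\label{parts}
If $n\ge3$ and $M_1^n,\dots,M_k^n$ have cores, then $\#_{i=1}^kM_i$ carries a Ricci-positive metric, for any choice of orientations.
\end{customthm}

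\begin{customthm}{C}\label{cores}
The manifolds $\CP^m$ and $\HP^m$, for $m\ge2$, and $\OP^2$ have cores.
\end{customthm}

The difficulty lies in the docking station. Perelman builds it from an \emph{ambient space} and $k$ \emph{necks}. His ambient space is a smoothed double suspension with small balls removed, and the intrinsic and extrinsic curvatures of their boundaries have to be estimated. His neck involves two warping functions of two variables, and its estimates occupy about half of \cite{Per}. Burdick quotes both constructions. The recent account of Reiser and Wraith \cite[Section 3]{RW}, which obtains a stronger curvature condition, uses the same two metrics and imports their estimates.

We use neither. Our ambient space is a round sphere with $k$ conical spikes, flattened by a linear map and centrally projected into $S^{n+1}$. The flattening also moves the link of each vertex from a round sphere to a sphere of arbitrarily small volume. Convexity survives throughout, so the Gauss equation gives every curvature bound that we need, both for the ambient space and along this path of links. The only quantitative fact used is that the volume of the link tends to zero. To our knowledge this way of producing the docking station is new.

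The neck is a cone whose link moves slowly along such a path. The principle that a link may be moved at constant volume, and the use of Moser's argument \cite{Mo} for this purpose, are due to Colding and Naber \cite[Section 2]{CN}. They also deform thin suspensions to round spheres at constant volume \cite[Section 3]{CN}; see \cite{Re,Zh} for later uses of their lemma alongside Perelman's docking station. Our Lemma \ref{neck} is a version of their lemma for compact paths, in which a single power of $t$ replaces their iterated logarithms.

For the cores we make a conformal change of the Fubini--Study metric, so no submersion formulas are needed. The result is a small perturbation of a metric of the kind Cheeger used for sums of two projective spaces \cite{Ch}. Perturbing conformally to gain strict convexity is a known device; see \cite[Section 2]{Bu2}.

Our ambient space has the same symmetries as Perelman's, so we also recover Burdick's result on quotients \cite[Section 4.3]{Bu1}.

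\begin{customthm}{$\text{A}^\prime$}\label{quot}
Let $G\le O(2)\times O(n-1)$ be a finite group acting freely on $S^n$, with $n\ge3$. One summand $S^n/G$, for instance $\RP^n$ or a lens space, may be added to the $n$-dimensional connected sums of Theorems \ref{main} and \ref{parts}.
\end{customthm}

\subsection{Notation}

The letter $n$ always denotes a real dimension. We write $M\setminus D^n$ for the complement of the interior of an embedded disk, whose boundary is identified with $S^{n-1}$ by the embedding. The manifold $S^n_k$ is $S^n$ with $k$ disjoint round balls removed, each boundary sphere being parametrized by polar coordinates. The second fundamental form $\II$ of a boundary is taken with respect to the outward normal, and \emph{convex} means $\II>0$, as for a Euclidean ball.

A metric $\gamma$ on $S^{n-1}$ is \emph{admissible} if $\Ric_\gamma>(n-2)\gamma$. Since the Ricci tensor is scale invariant, shrinking an admissible metric keeps it admissible, and a compact family of Ricci-positive metrics becomes admissible when shrunk enough.

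\section{Metrics on Cylinders}

\subsection{Curvature Formulas}

Let $g=dt^2+h_t$ on $I\times X$, and let primes denote $t$-derivatives. The slices have shape operator $S=\frac12h^{-1}h'$ with respect to $\partial_t$. For $Y$ tangent to $X$, the Riccati, Codazzi, and Gauss equations give the standard formulas (see, e.g., \cite[Section 2]{Re})
\begin{equation}\label{ric}
\begin{aligned}
\Ric_g(\partial_t,\partial_t)&=-\tr S'-\tr S^2,\\
\Ric_g(\partial_t,Y)&=(\Div_h S)(Y)-Y(\tr S),\\
\Ric_g(Y,Y)&=\Ric_h(Y,Y)-h\big((S'+(\tr S)S)Y,Y\big).
\end{aligned}
\end{equation}
As $S'=\frac12h^{-1}h''-2S^2$, the second derivative $h''$ enters $\Ric_g$ only through the term
\begin{equation}\label{top}
-\tfrac12\big(h''+(\tr_h h'')\,dt^2\big).
\end{equation}

\subsection{Gluing}\label{gluing}

Detailed proofs of Lemma \ref{glue} are available, for example in \cite[Section 2]{BWW}. We include one for completeness. It rounds off the corner in the normal variable, as Perelman's does.

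\begin{proof}[Proof of Lemma \ref{glue}]
In normal coordinates about the seam, the metric is $dt^2+h^-_t$ on $M_1$, where $t\le0$, and $dt^2+h^+_t$ on $M_2$, where $t\ge0$. Extend both families smoothly across $t=0$. They agree at $t=0$, so $h^-_t-h^+_t=t\,b_t$ with $b_t$ smooth, and $b_0=2(\II_1+\II_2)>0$.

Choose a smooth function $\varphi$ with $\varphi(u)=0$ for $u\le-1$, $\varphi(u)=u$ for $u\ge1$, and $\varphi''>0$ on $(-1,1)$; take for $\varphi''$ an even bump function of integral one. For small $\eps>0$ put
\[
h_t=h^-_t-\eps\varphi(t/\eps)\,b_t .
\]
This equals $h^-_t$ for $t\le-\eps$ and $h^+_t$ for $t\ge\eps$. For $t=\eps u$ with $|u|\le1$, let $\mu=\varphi'(u)\in[0,1]$. The tensors
\[
h_t,\qquad h_t',\qquad h_t''+\eps^{-1}\varphi''(u)\,b_t
\]
differ by $O(\eps)$, with their derivatives along the seam, from the values at $t=0$ of the family $(1-\mu)h^-+\mu h^+$ and its first two $t$-derivatives, taken with $\mu$ fixed. Let $R_\mu$ be the Ricci tensor of $dt^2+(1-\mu)h^-_t+\mu h^+_t$ along $t=0$. By \eqref{ric} and \eqref{top},
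\[
\Ric_{dt^2+h_t}=R_\mu+\frac{\varphi''(u)}{2\eps}\big(b_t+(\tr_h b_t)\,dt^2\big)+O(\eps).
\]
The tensor in parentheses is uniformly positive definite for small $\eps$. Since $R_0,R_1>0$, there is $u_0<1$, independent of $\eps$, such that $R_{\varphi'(u)}$ is uniformly positive definite for $u_0\le|u|\le1$. For $|u|\le u_0$, the function $\varphi''$ has a positive lower bound and the middle term dominates. So $\Ric>0$ for small $\eps$.
\end{proof}

\subsection{The Neck}

\begin{lemma}\label{neck}
Let $n\ge3$ and $\theta<1$, and let $\gamma_s$, $0\le s\le1$, be a smooth path of admissible metrics on $S^{n-1}$, all of the same volume. Then $[0,1]\times S^{n-1}$ has a Ricci-positive metric whose ends have types $(\gamma_0,-2)$ and $(\gamma_1,\theta)$.
\end{lemma}

\begin{proof}
Let $P_s=\frac12\gamma_s^{-1}\dot\gamma_s$, where the dot is $\partial_s$. We first arrange that $\tr P_s=0$, following Moser. Since the volume is constant, $\tr P_s$ has integral zero. Hence $\Delta_{\gamma_s}u_s=-\tr P_s$ has a unique solution of mean zero, and it is smooth in $s$. If $\psi_s$ is the isotopy generated by $\nabla u_s$, then $\psi_s^*\gamma_s$ has a volume form independent of $s$. We replace $\gamma_s$ by $\psi_s^*\gamma_s$. This is harmless, because the diffeomorphism $(s,x)\mapsto(s,\psi_s(x))$ of the cylinder undoes the change at both ends.

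For small $\delta>0$, define
\begin{equation}\label{neckmetric}
g=dt^2+t^{2-2\delta^3}\gamma_s,\qquad s=1+\delta^2\log t,\qquad e^{-1/\delta^2}\le t\le1 .
\end{equation}
The slices have metric $(\lambda t)^2\gamma_s$, where $\lambda=t^{-\delta^3}\in[1,e^\delta]$, and
\[
tS=(1-\delta^3)I+\delta^2P_s,\qquad t^2S'=-tS+\delta^4\dot P_s .
\]
Let $Y$ be a unit vector for $\gamma_s$. Since $\tr P_s=\tr\dot P_s=0$, formulas \eqref{ric} give
\begin{align*}
\Ric_g(t\partial_t,t\partial_t)&=(n-1)\delta^3(1-\delta^3)-\delta^4\tr P_s^2,\\
\Ric_g(t\partial_t,Y)&=\delta^2(\Div_{\gamma_s}P_s)(Y),\\
\Ric_g(Y,Y)&=\Ric_{\gamma_s}(Y,Y)-(n-2)+O(\delta).
\end{align*}
The path is compact, so all estimates are uniform. For small $\delta$ the first line is at least $\delta^3$, the second is $O(\delta^2)$, and by admissibility the third is at least some $c>0$ independent of $\delta$. As $c\delta^3$ dominates $O(\delta^4)$, the form $\Ric_g$ is positive definite on the span of $t\partial_t$ and $Y$. Every tangent vector lies in such a plane.

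At $t=1$ the induced metric is $\gamma_1$ and the principal curvatures are $1+O(\delta^2)$. At the other end, dividing $g$ by the constant $(\lambda t)^2$ makes the induced metric $\gamma_0$. The principal curvatures are then the eigenvalues of $-\lambda tS$, which are $-1+O(\delta)$.
\end{proof}

\section{Construction of the Core}

\subsection{The Fubini--Study Metric}

Let $M^n$ be one of the spaces in Theorem \ref{cores}, and let $d\in\{2,4,8\}$ be the dimension of its division algebra. Let $g$ be the Fubini--Study metric, with curvature between $1$ and $4$, and let $r$ be the distance from a point $p$. We use the following classical facts \cite[Chapter 3]{Be1}. The metric is Einstein, with $\Ric_g=(n+3d-4)g$. The injectivity radius and the diameter are $\pi/2$, and for $0<r<\pi/2$,
\begin{equation}\label{polar}
g=dr^2+\sin^2r\,\big(g_H+\cos^2r\,g_V\big).
\end{equation}
Here $ds_{n-1}^2=g_H+g_V$ is the splitting into the horizontal and vertical parts of the Hopf fibration, whose fibers have dimension $d-1$. The set $r=\pi/2$ is a projective hyperplane, and $\pi/2-r$ is the distance from it. Therefore
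\[
w=\sin r=\cos(\pi/2-r)
\]
is smooth and positive on $M\setminus\{p\}$.

\subsection{Ricci Curvature of the Core}

\begin{proof}[Proof of Theorem \ref{cores}]
The formula for a conformal change \cite[Theorem 1.159]{Be2} reads
\[
\Ric_{w^{-2}g}=\Ric_g+(n-2)\frac{\Hess w}{w}+\Big(\frac{\Delta w}{w}-(n-1)\frac{|\nabla w|^2}{w^2}\Big)g,
\]
where $\Delta=\tr\Hess$. By \eqref{polar}, the eigenvalues of $w^{-1}\Hess w$ are $-1$ in the radial direction, $\cot^2r$ on $H$, and $\cot^2r-1$ on $V$. Thus $w^{-1}\Hess w\ge-g$, and the expression in large parentheses equals $-d$. Consequently
\[
\Ric_{w^{-2}g}\ \ge\ \big((n+3d-4)-(n-2)-d\big)g=(2d-2)g>0 .
\]
By continuity this holds at $r=\pi/2$ as well.

Fix $r_0>0$ so small that $g_H+\cos^2r\,g_V$ is Ricci-positive for all $r\in[0,r_0]$. These metrics are then roundable. The set $\{r\ge r_0\}=M\setminus D^n$ is compact, so $w^{-2a}g$ is Ricci-positive on it for some $a>1$ close to $1$. This metric induces on the level sets of $r$ the metrics
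\[
(\sin r)^{2-2a}\big(g_H+\cos^2r\,g_V\big).
\]
The coefficients of $g_H$ and $g_V$ both have negative $r$-derivative, and the outward normal at $r=r_0$ is a positive multiple of $-\partial_r$. So the boundary is convex, and its metric is roundable.
\end{proof}

\section{Connected Sums with Positive Ricci Curvature}

\subsection{Building the Docking Station}\label{dockingsection}

Let $\Pi:\R^j\to S^j$ be the central projection $\Pi(x)=(1,x)/|(1,x)|$. It is a diffeomorphism onto an open hemisphere and takes lines to arcs of great circles. We need the classical fact that it preserves convexity.

\begin{lemma}\label{convex}
Let $\Sigma\subset\R^j$, $j\ge3$, be a smooth hypersurface with semidefinite second fundamental form, and let $L$ be an invertible linear map. Then $\Pi(L\Sigma)$ has sectional curvature at least $1$. The inequality is strict if the second fundamental form of $\Sigma$ is definite.
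\end{lemma}

\begin{proof}
Parametrize $\Sigma$ locally by $F$, and its image by $\widehat F=\rho\cdot(1,LF)$ with $\rho>0$. A unit normal $N=(N_0,N_1)$ of $\widehat F$ in $S^j$ is orthogonal to $(1,LF)$ and to each $(0,L\partial_aF)$. Hence $L^TN_1$ is a nonzero normal of $F$, and
\[
\langle\partial_a\partial_b\widehat F,N\rangle=\rho\,\langle\partial_a\partial_bF,L^TN_1\rangle .
\]
The two second fundamental forms are thus nonzero multiples of each other, and the Gauss equation gives the claim.
\end{proof}

The next lemma provides the ambient space together with the path that its necks will follow.

\begin{lemma}\label{ambient}
Let $n\ge3$ and $k\ge1$. For every sufficiently small $v>0$ there exist
\begin{enumerate}[(i)]
\item a smooth path of admissible metrics of volume $v$ on $S^{n-1}$, running from a multiple of $ds_{n-1}^2$ to a metric $\beta$;
\item a number $\theta<1$, and a metric of positive sectional curvature on $S^n_k$ all of whose boundary components have type $(\beta,-\theta)$.
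\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A sphere with spikes.} Write $\R^{n+1}=\R^2\times\R^{n-1}$, and pick distinct unit vectors $e_1,\dots,e_k$ in $\R^2\times\{0\}$. Choose $\alpha\in(0,1)$ so small that the caps
\[
\big\{\sqrt{1-r^2}\,e_i+r\omega\ :\ 0\le r\le\alpha,\ \omega\perp e_i,\ |\omega|=1\big\}\subset S^n
\]
are disjoint. Choose a smooth function $f$ on $[0,\alpha]$ with $f'<0$ and $f''\le0$, equal to $\sqrt{1-r^2}$ near $r=\alpha$ and to an affine function $b-\mu r$ near $r=0$. (Prescribe $f'$ and integrate.) Then $b,\mu>0$. Replace each cap by the graph $\{f(r)e_i+r\omega\}$, and call the result $\Sigma$.

Since $r/f(r)$ is increasing, $\Sigma$ is a radial graph over $S^n$. Away from the vertices $be_i$ it is smooth, with semidefinite second fundamental form. Near $be_i$ it is a cone, made of segments in the directions $-\mu e_i+\omega$.

\emph{Flattening.} For $0<\eps\le1$ let $L_\eps(x,z)=(x,\eps z)$, and put
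\[
\Sigma_\eps=\Pi(L_\eps\Sigma)\subset S^{n+1}.
\]
By Lemma \ref{convex}, $\Sigma_\eps$ has sectional curvature at least $1$ away from its vertices. Near each vertex it consists of great circle arcs issuing from that vertex. Its metric there is therefore
\begin{equation}\label{cone}
dt^2+\sin^2t\,\beta_\eps,
\end{equation}
where $t$ is the distance from the vertex and $\beta_\eps$ is the metric of the link, that is, of the set of unit initial vectors of these arcs.

Rotations of $\R^2$ commute with $L_\eps$, so all the links are congruent and we may take $e_i=(1,0)$. Write $\omega=(y,z)\in S^{n-1}\subset\R\times\R^{n-1}$. The vertex is a multiple of $(1,b,0,0)$, and the arc labeled by $\omega$ starts in the direction of the component of $(0,-\mu,y,\eps z)$ orthogonal to it. In orthonormal coordinates on the tangent space, this component is $(c,y,\eps z)$ with $c=\mu/\sqrt{1+b^2}$. Thus $\beta_\eps$ is induced by the map
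\[
\ell_\eps:S^{n-1}\to S^n,\qquad \ell_\eps(y,z)=\frac{(c,y,\eps z)}{|(c,y,\eps z)|}=\Pi\Big(\frac yc,\frac{\eps z}c\Big).
\]
We read off three facts.
\begin{itemize}
\item Each $\beta_\eps$ is admissible. Indeed, the link is the central projection of an ellipsoid, so its sectional curvature exceeds $1$ by Lemma \ref{convex}.
\item The metric $\beta_1$ is $(1+c^2)^{-1}ds_{n-1}^2$.
\item As $\eps\to0$ we have $\vol\beta_\eps\to0$, because $\ell_\eps$ converges smoothly to a map of rank at most $1$, while $n-1\ge2$.
\end{itemize}

\emph{The path.} Given $0<v<\vol\beta_1$, let $\eps\in(0,1)$ be the largest parameter with $\vol\beta_\eps=v$, and put $\beta=\beta_\eps$. Each $\beta_\tau$ with $\eps\le\tau\le1$ has volume at least $v$, so it stays admissible when rescaled to volume $v$. Letting $\tau$ decrease from $1$ to $\eps$ proves (i).

\emph{The holes.} For small $t_0>0$, remove the region $t<t_0$ around each vertex of $\Sigma_\eps$. In $\Sigma$ these regions have the form $r<r(\omega)$ for a smooth positive function $r(\omega)$. Sliding in the $r$-direction therefore identifies the remainder with $S^n_k$, with each boundary sphere parametrized by $\omega$. By \eqref{cone}, each boundary sphere has metric $\sin^2t_0\,\beta$ and principal curvatures $-\cot t_0$. After the metric is divided by $\sin^2t_0$, these become $\beta$ and $-\cos t_0$. So (ii) holds for any $\theta\in(\cos t_0,1)$.
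\end{proof}

\begin{proof}[Proof of Proposition \ref{docking}]
For each $i$, fix a path of Ricci-positive metrics from $\sigma_i$ to $ds_{n-1}^2$, and rescale every metric on it to have volume $v$. Choose $v$ so small that Lemma \ref{ambient} applies, that the $k$ rescaled paths are admissible, and that their initial metrics $\rho_i^2\sigma_i$ satisfy $2\rho_i<\nu$.

Follow each of these paths by the path of Lemma \ref{ambient}(i), reparametrizing both to be stationary near the junction. This gives a smooth admissible path of constant volume from $\rho_i^2\sigma_i$ to $\beta$. Take $\theta$ from Lemma \ref{ambient}(ii). Lemma \ref{neck} turns the path into a neck with ends of types $(\rho_i^2\sigma_i,-2)$ and $(\beta,\theta)$. By Lemma \ref{glue}, the second end can be glued to the $i$-th boundary component of the ambient space, which has type $(\beta,-\theta)$.

Attaching these collars leaves the manifold $S^n_k$ and its boundary parametrizations unchanged up to diffeomorphism. The new $i$-th boundary component has type $(\rho_i^2\sigma_i,-2)$. This is the same as type $(\sigma_i,-2\rho_i)$, and so it also has type $(\sigma_i,-\nu)$.
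\end{proof}

\subsection{Filling the Holes}

\begin{proof}[Proof of Theorem \ref{parts}]
Let $\sigma_i$ be the boundary metric of the core of $M_i$, and let $\nu>0$ be smaller than all principal curvatures of the $k$ boundaries. The $i$-th core then has boundary of type $(\sigma_i,\nu)$. By Lemma \ref{glue}, the cores can be rescaled and glued into the docking station of Proposition \ref{docking}. Each gluing map is the identity of $S^{n-1}$, so the result is diffeomorphic to $\#_{i=1}^kM_i$. To reverse the orientation of a summand, precompose the embedding of its disk with a reflection; the boundary metric remains roundable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Projective lines are spheres, so they can be dropped from the sum, and if no summand remains the round metric will do. All other summands have dimension at least $4$ and have cores by Theorem \ref{cores}. Now apply Theorem \ref{parts}.
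\end{proof}

\begin{remark}
The round versions of the pieces also follow. Taking every $\sigma_i=ds_{n-1}^2$ in Proposition \ref{docking} gives a docking station with round boundaries. Shrinking the path from the boundary of a core to $ds_{n-1}^2$ to a small constant volume, and attaching the resulting neck with $\theta>0$, gives a core with round boundary. Such pieces are the geometric input for the further application to sums of products in \cite[Section 5]{Bu1}, which we do not repeat.
\end{remark}

\subsection{Quotients as Docking Stations}

\begin{proof}[Proof of Theorem \ref{quot}]
The group $G$ acts freely on the unit circle of $\R^2\times\{0\}$. In the proof of Lemma \ref{ambient}, put spikes at the points of $k$ distinct orbits on this circle. Then $\Sigma$ is $G$-invariant, and $G$ commutes with $L_\eps$. So $G$ acts freely and isometrically on the ambient space, and permutes its $k|G|$ holes freely. The quotient is $S^n/G$ with $k$ holes. It has positive sectional curvature, and its boundary components still have type $(\beta,-\theta)$. Attaching necks and cores as above gives a Ricci-positive metric on $(S^n/G)\#M_1\#\cdots\#M_k$.
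\end{proof}

\end{document}
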